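\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\DD{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\cc{\mathcal{C}}
\def\dd{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{From the Laplacian to the Ruelle operator\\ by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a co-compact Fuchsian group, $f$ an automorphic solution of
$\Delta f=-s(1-s)f$, and $\dd_{f,s}$ its Helgason distribution. Lopes and
Thieullen proved that, for suitable intervals $Q(\xi)$ of the circle,
\[
\psi_{f,s}(\xi)=\int_{Q(\xi)}\frac{\dd_{f,s}(d\eta)}{|\xi-\eta|^{2s}}
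\]
is a nonzero piecewise real analytic fixed point of the Ruelle operator of the
Bowen-Series transformation. We give a short proof that starts from Helgason's
representation theorem and the definition of the transformation. The intervals
are written down explicitly, the functional equation is a telescoping sum
around the fundamental polygon, and one binomial expansion gives both
analyticity and nonvanishing. Neither a natural extension nor a duality between
transfer operators is used.
\end{abstract}

\section{Introduction}

Let $\Delta=\frac14(1-|z|^2)^2(\partial_x^2+\partial_y^2)$ be the hyperbolic
Laplacian of the unit disk $\DD$, and let $\Gamma$ be a co-compact Fuchsian
group. We study the solutions of
\begin{equation}\label{eq:eigen}
\Delta f=-s(1-s)f,\qquad f\circ\gamma=f\quad\text{for all }\gamma\in\Gamma .
\end{equation}
Exchanging $s$ and $1-s$ if necessary, we assume $\Re s\geq\frac12$. The main
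case is $s=\frac12+it$ with $t$ real. By a theorem of Helgason \cite{He}, $f$ is
the Poisson transform of a distribution $\dd_{f,s}$ on $\SS^1=\partial\DD$.

Bowen and Series \cite{BS} encoded the action of $\Gamma$ on $\SS^1$ in a single
map $T_L$, given on each of finitely many intervals by an element of $\Gamma$.
Its Ruelle operator for the potential $-s\ln|T_L'|$ is
\[
(\LL_s^L\psi)(\xi')=\sum_{T_L(\xi)=\xi'}|T_L'(\xi)|^{-s}\,\psi(\xi).
\]
Pollicott \cite{Po} found that the dual operator fixes $\dd_{f,s}$. Lopes and
Thieullen \cite{LT} then turned $\dd_{f,s}$ into a fixed function of $\LL_s^L$.
Their proof begins with Otal's construction of $\dd_{f,s}$ \cite{Ot}, and uses
Green's formula to show that its restrictions to intervals are equivariant. It
takes from Series \cite{Se} and Adler and Flatto \cite{AF} a baker
transformation coupling $T_L$ to a second map $T_R$, and passes between the two
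Ruelle operators through an involution kernel, as in \cite{Hay,BLT}.
Nonvanishing is obtained by iterating the baker transformation.

The purpose of this note is to reach the same conclusion directly. We rely on
three observations.
\begin{itemize}
\item Compactness of the quotient forces $\dd_{f,s}$ to have a continuous
primitive. Equivariance on intervals follows at once, because a primitive is
unique up to a constant.
\item Given $\xi\in\SS^1$, a simple rule attaches a point $e_\xi(v)\in\SS^1$ to
each vertex $v$ of the fundamental polygon. For any function $F$, the increments
of $F\circ e_\xi$ along the sides add up to zero. When $F$ is a primitive of
$|\xi-\cdot|^{-2s}\dd_{f,s}$, this identity is the equation $\LL_s^L\psi=\psi$.
\item In a suitable coordinate, the Taylor coefficients of $\psi$ are, up to
nonzero factors, the moments of the boundary distribution on an interval. They
cannot all vanish.
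\end{itemize}

They lead to the following statement, which for $s=\frac12+it$ contains
\cite[Theorem 1]{LT}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a co-compact Fuchsian group and $T_L$ its left Bowen-Series
transformation. There are a finite Markov partition $\{I_k^L\}$ of $\SS^1$ into
intervals, on each of which $T_L$ is an element of $\Gamma$, and intervals
$Q_k^R$ with $\overline{I_k^L}\cap\overline{Q_k^R}=\emptyset$, such that the
following holds. For every nonzero solution $f$ of \eqref{eq:eigen}, the function
\begin{equation}\label{eq:psi}
\psi_{f,s}(\xi)=\int_{Q_k^R}\frac{\dd_{f,s}(d\eta)}{|\xi-\eta|^{2s}},
\qquad \xi\in I_k^L,
\end{equation}
satisfies $\LL_s^L\psi_{f,s}=\psi_{f,s}$. Its restriction to each $I_k^L$ extends
real analytically to a neighborhood of $\overline{I_k^L}$ and is not identically
zero.
\end{theorem}

Formula \eqref{eq:psi} is that of \cite{LT}. The closest later work is by Pit,
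who matched the solutions of \eqref{eq:eigen} bijectively with eigendistributions
\cite{Pit1}, and developed the involution kernel into an isomorphism between
eigendistributions and eigenfunctions for coupled Markov maps \cite{Pit2}; see
\cite{GLP} for a symbolic version. That duality again starts from two coupled
maps. The idea of cutting a boundary distribution into intervals and reading a
functional equation from additivity comes from the theory of period functions,
for which we refer to Bruggeman \cite{Br}, Lewis and Zagier \cite{LZ}, and
\cite{BLZ}. For the right-angled $(8g-4)$-gon, our rectangles
$I_k^L\times Q_k^R$ are the known ones of \cite{AF} and \cite[Theorem 2.1]{KU}.

\section{Preliminary results}

Intervals of $\SS^1$ are oriented counterclockwise. If $Q$ runs from $\alpha$ to
$\beta$ and $F$ is a function, we write $F[Q]=F(\beta)-F(\alpha)$. Every M\"obius
map $g$ satisfies
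\begin{equation}\label{eq:mobius}
|g(z)-g(w)|^2=|g'(z)|\,|g'(w)|\,|z-w|^2 .
\end{equation}

Let $P(z,\eta)=(1-|z|^2)/|z-\eta|^2$. The distribution in Theorem
\ref{thm:main} is defined by the following classical result.

\begin{theorem}[{\cite[Introduction, \S4]{He}, \cite{Le}}]\label{thm:helgason}
Let $\Re s\geq\frac12$ and let $f$ be a bounded solution of $\Delta f=-s(1-s)f$ on
$\DD$. There is a unique continuous linear functional $\dd_{f,s}$ on
$\cc^\infty(\SS^1)$ such that $f(z)=\langle\dd_{f,s},P(z,\cdot)^s\rangle$ for all
$z\in\DD$.
\end{theorem}

Fix a solution $f$ of \eqref{eq:eigen}, which is bounded by co-compactness, and
put $\dd=\dd_{f,s}$. Since $|\gamma'(\eta)|P(\gamma z,\gamma\eta)=P(z,\eta)$,
uniqueness gives Pollicott's relation
\begin{equation}\label{eq:inv}
\langle\dd,|\gamma'|^s\,\varphi\circ\gamma\rangle=\langle\dd,\varphi\rangle,
\qquad\gamma\in\Gamma,\quad\varphi\in\cc^\infty(\SS^1).
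\end{equation}
A M\"obius map $h$ from $\DD$ onto the upper half-plane $\HH$ identifies the
circle, minus the pole of $h$, with $\RR$. In this coordinate we consider the
distribution
\[
\langle\mu_h,\varphi\rangle=\langle\dd,|h'|^s\,\varphi\circ h\rangle,
\qquad\varphi\in\cc_c^\infty(\RR).
\]
The next lemma is a weak form of Otal's regularity theorem \cite{Ot}. Deducing
regularity from the boundedness of a matrix coefficient, as we do, is a familiar
device; compare \cite{BR,Sch}.

\begin{lemma}\label{lem:primitive}
$\mu_h$ is the derivative of a continuous function $F_h$ on $\RR$.
\end{lemma}

\begin{proof}
Take $\rho\in\cc_c^\infty(\RR)$ with integral $1$, and let $\varphi(u)=u\rho(u)$.
The function $h\mapsto\langle\mu_h,\varphi\rangle$ is continuous, and by
\eqref{eq:inv} it is invariant under $h\mapsto h\circ\gamma$. The space of all $h$
modulo $\Gamma$ is compact, so this function is bounded by some $C$. Applying the
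bound to $(h-x)/y$, with $x\in\RR$ and $y>0$, we get
\[
\big|\big\langle\mu_h,\varphi\big(\tfrac{\cdot-x}{y}\big)\big\rangle\big|
\leq Cy^{\Re s}.
\]
Let $F_h$ be a distribution with derivative $\mu_h$, and consider its
mollifications $G_y(x)=\langle F_h,\frac1y\rho(\frac{\cdot-x}{y})\rangle$. From
$\partial_y\big[\frac1y\rho(\frac{u-x}{y})\big]
=-\frac1y\,\partial_u\big[\varphi(\frac{u-x}{y})\big]$ we obtain
\[
|\partial_yG_y(x)|
=\tfrac1y\big|\big\langle\mu_h,\varphi\big(\tfrac{\cdot-x}{y}\big)\big\rangle\big|
\leq Cy^{\Re s-1}.
\]
This is integrable at $y=0$. Hence $G_y$ converges uniformly as $y\to0$, and its
limit $F_h$ is continuous.
\end{proof}

If a distribution $\nu$ on an open interval has a continuous primitive $F$, and
$g$ is smooth, one sets
\begin{equation}\label{eq:parts}
\int_Q g\,\nu=\int_Q g\,dF=(gF)[Q]-\int_Q F\,dg .
\end{equation}
By the Leibniz rule, $g\nu$ also has a continuous primitive, and \eqref{eq:parts}
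is its increment over $Q$. An increasing diffeomorphism $\kappa$ carries $\nu$ to
a distribution with primitive $F\circ\kappa^{-1}$. Lemma \ref{lem:primitive}
therefore shows that $\dd$ has a continuous primitive on the complement of any
point. This gives \eqref{eq:psi} a meaning, the same as in
\cite[Proposition 3]{LT}; whether the endpoints belong to the interval is
irrelevant.

Now let $Q\neq\SS^1$ be a closed interval, $\gamma\in\Gamma$, and $g$ smooth near
$\gamma Q$. By \eqref{eq:inv}, $\gamma$ carries $|\gamma'|^s(g\circ\gamma)\dd$ to
$g\dd$. Two continuous primitives of $g\dd$ differ by a constant, so
\begin{equation}\label{eq:change}
\int_{\gamma Q}g\,\dd=\int_Q|\gamma'|^s\,(g\circ\gamma)\,\dd .
\end{equation}

\medskip

We turn to the definition of $T_L$. Let $R$ be a compact convex fundamental
polygon for $\Gamma$, with vertices $v_1,\dots,v_n$ in counterclockwise order,
indices being read modulo $n$. All its angles are taken less than $\pi$, so a side
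may be paired with itself. The translates of $R$ are called \emph{tiles}. Suppose
that $R$ has \emph{even corners}: the complete geodesics containing the sides of
the tiles, which we call \emph{walls}, do not enter the interior of any tile. As
is customary (see \cite{BKS}), we take $n\geq4$; Remark \ref{rem:scope} deals with
other conventions.

Let $p_i,q_i$ be the endpoints of the wall containing the side $S_i$ from $v_i$ to
$v_{i+1}$, named so that $p_i,v_i,v_{i+1},q_i$ occur in this order. Then $R$ lies
to the left of this wall, and the interval $]p_i,q_i[$, which contains $p_{i+1}$
and $q_{i-1}$, lies to its right. The side pairing $a_i\in\Gamma$ maps $S_i$ onto a
side $S_j$, reversing its direction, and $i\mapsto j$ is a permutation. Thus
\begin{equation}\label{eq:pairing}
a_iv_i=v_{j+1},\qquad a_iv_{i+1}=v_j,\qquad
a_i\big([p_i,q_i[\big)=\SS^1\setminus[p_j,q_j[\,.
\end{equation}
The intervals $A_i=[p_i,p_{i+1}[$ partition $\SS^1$. The left Bowen-Series
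transformation and its coding are
\[
T_L(\xi)=\gamma_L[\xi](\xi),\qquad\gamma_L[\xi]=a_i\quad\text{for }\xi\in A_i .
\]
For a group whose action on $\SS^1$ is conjugate to that of such a $\Gamma$ by an
orientation preserving homeomorphism, $T_L$ is defined by conjugation.

The only geometric fact we need goes back to \cite[Lemma 2.2]{BS}. The descent in
its proof can also be found in \cite[\S2]{BKS}.

\begin{lemma}\label{lem:walls}
For every $i$:
\begin{enumerate}
\item no wall through $v_i$ or $v_{i+1}$ has an endpoint in $]p_{i+1},q_i[\,$;
\item the points $q_i,q_{i+1},p_{i-1},p_i$ are distinct and in counterclockwise
order.
\end{enumerate}
\end{lemma}

\begin{proof}
Three walls never bound a triangle, even one with ideal vertices. Indeed, such a
triangle has finite area, so it consists of finitely many tiles. It is not a
single tile, since $n\geq4$. Some wall therefore crosses it and cuts off a
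triangle with fewer tiles, and this cannot go on forever.

A wall through $v_{i+1}$ ending in $]p_{i+1},q_i[$ would enter $R$ on the other
side of $v_{i+1}$. A wall through $v_i$ ending there would cross the wall of
$S_{i+1}$, and these two would bound a triangle with $S_i$. This proves (1). If
(2) failed, the rays from $v_{i+1}$ to $q_{i+1}$ and from $v_i$ to $p_{i-1}$ would
meet, possibly at infinity, and again bound a triangle with $S_i$.
\end{proof}

\begin{definition}\label{def:e}
Let $v$ be a vertex of a tile and $\xi\in\SS^1$. Move counterclockwise from $\xi$
to the first point, strictly after $\xi$, that is an endpoint of a wall through
$v$. We denote by $e_\xi(v)$ the \emph{other} endpoint of that wall, and set
\[
Q(\xi)=[\,e_\xi(v_{i+1}),\,e_\xi(v_i)\,]\qquad\text{for }\xi\in A_i .
\]
\end{definition}

Clearly $e_{\gamma\xi}(\gamma v)=\gamma e_\xi(v)$ for $\gamma\in\Gamma$. Part (1) of
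Lemma \ref{lem:walls} says that
\begin{equation}\label{eq:equal}
e_\xi(v_i)=e_\xi(v_{i+1})=p_i\qquad\text{for }\xi\in[p_i,q_i[\,\setminus A_i .
\end{equation}

\begin{proposition}\label{prop:arcs}
There is a finite Markov partition $\{I_k^L\}$ for $T_L$ into intervals on which
$\gamma_L$ is constant, with the following properties.
\begin{enumerate}
\item For $\xi\in I_k^L$, $Q(\xi)$ is a fixed interval $Q_k^R$ with nonempty
interior, and $\overline{I_k^L}\cap\overline{Q_k^R}=\emptyset$.
\item For every $\xi'\in\SS^1$ and every function $F$ on $\SS^1$,
\begin{equation}\label{eq:telescope}
F[Q(\xi')]=\sum_{T_L(\xi)=\xi'}F\big[\gamma_L[\xi]\,Q(\xi)\big].
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The assertions are preserved by conjugation, so we may work with the polygon $R$.
Let $W$ be the finite set of endpoints of the walls through its vertices, and let
the $I_k^L$ be the left-closed, right-open intervals between consecutive points of
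$W$. This is the partition of \cite{BS}, and we recall why it is Markov. A point
of $W$ is the end of a ray, contained in a wall, that leaves $R$ at a vertex. The
ray runs strictly to the right of a side $S_j$ through that vertex, so it ends in
$]p_j,p_{j+1}]$ by Lemma \ref{lem:walls}(1). These intervals are disjoint. Hence
each point of $W\cap\overline{A_i}$ is an endpoint of a wall through $v_i$ or
$v_{i+1}$, and $a_i$ sends it into $W$.

(1) By definition, each $e_\xi(v_j)$ is constant for $\xi\in I_k^L$. Suppose
$I_k^L\subset A_i$. For $v_{i+1}$, the first endpoint after $\xi$ lies in
$]p_i,p_{i+1}]$. For $v_i$, it lies in $]p_i,q_i]$, and the wall does not enter
$R$. Passing to the other endpoints,
\[
e_\xi(v_{i+1})\in\,]q_i,q_{i+1}],\qquad e_\xi(v_i)\in[p_{i-1},p_i].
\]
By Lemma \ref{lem:walls}(2), $Q_k^R$ has nonempty interior and lies in
$]q_i,p_i]$. It can thus meet $\overline{I_k^L}$ only at $p_i$. But if
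$p_i\in\overline{I_k^L}$, we may take $\xi=p_i$. The first endpoint for $v_i$ is
then $q_{i-1}$, so $Q_k^R$ ends at $p_{i-1}$.

(2) The numbers
\[
\delta_j=F(e_{\xi'}(v_j))-F(e_{\xi'}(v_{j+1})),\qquad j=1,\dots,n,
\]
have sum zero. We compute them according to the side of the wall of $S_j$ on which
$\xi'$ lies.

If $\xi'\in[p_j,q_j[$, then $\delta_j=F[Q(\xi')]$ when $\xi'\in A_j$, and
$\delta_j=0$ otherwise, by \eqref{eq:equal}.

If $\xi'\notin[p_j,q_j[$, let $S_i$ be the side paired with $S_j$. By
\eqref{eq:pairing}, the point $\xi=a_i^{-1}\xi'$ lies in $[p_i,q_i[$ and
\[
\delta_j=F(a_ie_\xi(v_{i+1}))-F(a_ie_\xi(v_i)).
\]
So $\delta_j=-F[a_iQ(\xi)]$ when $\xi\in A_i$, and $\delta_j=0$ otherwise, again by
\eqref{eq:equal}.

Exactly one $j$ satisfies $\xi'\in A_j$, and the indices $i$ with
$a_i^{-1}\xi'\in A_i$ enumerate the preimages of $\xi'$ under $T_L$. The relation
$\sum_j\delta_j=0$ is therefore \eqref{eq:telescope}.
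\end{proof}

\begin{remark}\label{rem:scope}
The next section uses nothing about $T_L$ except Proposition \ref{prop:arcs}.
\begin{enumerate}
\item In \cite[Definition 8]{LT}, the name left Bowen-Series transformation is
given to the first factor of any $\Gamma$-M\"obius baker transformation. The
latter is a bijection
$(\xi,\eta)\mapsto(\gamma_L[\xi]\xi,\gamma_L[\xi]\eta)$ of a union of rectangles
$I_k^L\times Q_k^R$ as in part (1) of the proposition. Bijectivity means that
$Q(\xi')$ is the disjoint union of the intervals $\gamma_L[\xi]Q(\xi)$, which gives
\eqref{eq:telescope}. Our proof thus applies to every transformation and every
family of rectangles allowed in \cite{LT}, whatever polygon they come from.
\item Some triangle groups have no convex fundamental polygon with even corners
\cite{SY}. For any co-compact $\Gamma$, however, one can use the transformation of
a torsion-free subgroup of finite index, whose boundary action is conjugate to
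that of the surface group of a regular $4g$-gon. Its branches belong to $\Gamma$,
and Theorem \ref{thm:main} holds for it.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

We take the intervals of Proposition \ref{prop:arcs} and define $\psi=\psi_{f,s}$
by \eqref{eq:psi}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The functional equation.} Fix $\xi'$. Let $F$ be a continuous primitive of
$|\xi'-\cdot|^{-2s}\dd$ on $\SS^1\setminus\{\xi'\}$, with an arbitrary value at
$\xi'$. Then $F[Q(\xi')]=\psi(\xi')$. If $T_L(\xi)=\xi'$ and $\gamma=\gamma_L[\xi]$,
the closure of $\gamma Q(\xi)$ avoids $\xi'=\gamma\xi$, and \eqref{eq:change} and
\eqref{eq:mobius} give
\[
F[\gamma Q(\xi)]
=\int_{Q(\xi)}\frac{|\gamma'(\eta)|^s}{|\gamma\xi-\gamma\eta|^{2s}}\,\dd(d\eta)
=|\gamma'(\xi)|^{-s}\,\psi(\xi).
\]
So \eqref{eq:telescope} reads $\psi(\xi')=(\LL_s^L\psi)(\xi')$.

\medskip
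\emph{Analyticity.} Fix $k$ and $\xi_0\in\overline{I_k^L}$. Choose
$h:\DD\to\HH$ with pole $\xi_0$. It maps $\overline{Q_k^R}$ onto a compact interval
$[\alpha,\beta]$, and $\varepsilon=1/h$ is a real analytic coordinate on $\SS^1$
near $\xi_0$, vanishing at $\xi_0$. By \eqref{eq:mobius},
\[
\frac1{|\xi-\eta|^2}
=\frac{|\varepsilon'(\xi)|\,|h'(\eta)|}{(1-\varepsilon(\xi)h(\eta))^2}.
\]
For $\xi$ near $\xi_0$, the integral in \eqref{eq:psi} is therefore the product of
the nonvanishing analytic function $|\varepsilon'(\xi)|^s$ with
\begin{equation}\label{eq:series}
\int_\alpha^\beta\frac{dF_h(u)}{(1-\varepsilon(\xi)u)^{2s}}
=\sum_{m\geq0}\frac{2s(2s+1)\cdots(2s+m-1)}{m!}\,\varepsilon(\xi)^m
\int_\alpha^\beta u^m\,dF_h(u).
\end{equation}
Termwise integration is justified by \eqref{eq:parts}, since for small
$\varepsilon(\xi)$ the binomial series converges in $\cc^1([\alpha,\beta])$. This
proves analyticity at $\xi_0$.

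\medskip
\emph{Nonvanishing.} Suppose that $\psi=0$ on $I_k^L$. As $\Re s>0$, it follows from
\eqref{eq:series} that $\int_\alpha^\beta u^m\,dF_h=0$ for all $m\geq0$. Normalize
$F_h(\alpha)=0$. The case $m=0$ gives $F_h(\beta)=0$, and then \eqref{eq:parts} gives
\[
\int_\alpha^\beta u^{m-1}F_h(u)\,du=0\qquad\text{for all }m\geq1 .
\]
By the Weierstrass approximation theorem, $F_h=0$ on $[\alpha,\beta]$. Thus $\dd$
vanishes on the interior of $Q_k^R$ and, by \eqref{eq:inv}, on all its
$\Gamma$-translates. These cover $\SS^1$, because every orbit of a co-compact
Fuchsian group is dense in the circle. Hence $\dd=0$, and $f=0$ by Theorem
\ref{thm:helgason}, contrary to our hypothesis.
\end{proof}

\end{document}
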